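# Scalars and axions from the full bubble network of a first-order phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin-0 field of mass $m$ is radiated during a first-order phase transition if its linear source jumps by $J_0$ across the bubble walls. Existing estimates add up isolated bubbles. We compute the spectrum of the whole transition, including collisions and all interference, for thin walls of constant speed $v$ that disappear on contact. For a nucleation rate proportional to $e^{\beta t}$ and $m\gg\beta$, the energy density is
$$\rho\simeq\frac{J_0^2}{2m^2}\,v^3\,\frac{2+\xi^2}{2(1+\xi^2)^{3/2}},\qquad \xi=\frac{m}{\gamma\beta},$$
at every wall speed, apart from an exponentially small condensate. For $\xi\gg1$ this exceeds the single-bubble sum by a factor $4\xi^2$. The excess is Cherenkov radiation from the lines along which walls intersect. For luminal walls, causality fixes $\rho=J_0^2/2m^2$ exactly, for every mass and nucleation history. We also obtain number densities in closed form and apply the results to axion-like dark matter and dark radiation from a confining hidden sector.

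## 1 Introduction

A cosmological first-order phase transition (FOPT) converts space to a new phase through the nucleation, growth and merger of bubbles. Any field sensitive to the change of phase is driven out of its ground state along the way. If that field is light and feebly coupled, its quanta can survive as dark matter or dark radiation.

Garcia Garcia, Kane, March-Russell and Paolini [1] recently studied a spin-0 field coupled linearly to the bubble profile. They showed that a bubble radiates even when its wall has constant speed $v$ and Lorentz factor $\gamma$. A bubble of negligible initial size emits the energy
$$E_1=\frac{\pi v^6\gamma^3J_0^2}{2m^5}.\tag{1.1}$$
Adding bubbles incoherently, they estimated $\rho\sim J_0^2\gamma_{\rm eff}^3\beta^3/m^5$, where $\beta^{-1}$ is the duration of the transition and $\gamma_{\rm eff}=\min\{\gamma,m/\beta\}$. For runaway walls they modelled the end of the transition with a regulator. They left collisions to future simulation and presented their yield as a lower bound.

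Here we show that the complete yield of such a source can be found analytically. There are three main results.

1. At terminal velocity the leading energy density is $v^3\gamma\beta J_0^2/4m^3$. It is linear rather than cubic in $\gamma\beta/m$, so isolated bubbles supply only a small fraction of the total.
2. For luminal walls the energy density is exactly $J_0^2/2m^2$. For runaway walls with initial radius $R_0$, the relative correction is at most of order $m^2R_0^2$.
3. The formula in the abstract connects these regimes. Its relative error vanishes as $m/\beta\to\infty$, uniformly in $v$.

Particle production in the collision of two walls has a long history [2–5] and has recently been re-examined [6–8], mainly for heavy quanta. Yamada [9] averages a planar collision kernel over collision statistics to obtain the spectrum of order-parameter quanta. Our calculation instead averages the squared amplitude of the entire network. This matters when the formation length of the radiation is comparable to the bubble size. Axions whose *mass* jumps across the wall pose a different problem, which has been studied on the lattice [10, 11].

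Our statistical input is the nucleation-and-growth model of Kolmogorov, Johnson, Mehl and Avrami [12]. Its two-point survival probability is known [13]. It has been used for gravitational waves [14] and for fluctuations of the local transition time [15, 16]. What is new here is the resulting particle spectrum, the energy sum rule and the closed-form yields.

Sections 2.1 and 2.2 derive the exact spectrum, and section 2.3 treats luminal and runaway walls. Section 2.4 gives the terminal-velocity yield, which section 2.5 rederives by an independent method. Section 2.6 covers all wall speeds. We turn to axion-like particles in section 3 and conclude in section 4. The appendices contain the expansions and error estimates.

## 2 Particle production from expanding and colliding bubbles

### 2.1 Setup and the conversion-time field

We take
$$\mathcal L=\tfrac12(\partial\varphi)^2-\tfrac12m^2\varphi^2+J\varphi,\qquad J(t,\vec x)=J_0\,\Theta\big(t-T(\vec x)\big),\tag{2.1}$$
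where $T(\vec x)$ is the time at which a wall first reaches $\vec x$. For bubbles nucleated at $(t_i,\vec x_i)$ with negligible radius,
$$T(\vec x)=\min_i\big\{t_i+|\vec x-\vec x_i|/v\big\}.\tag{2.2}$$
As in [1], the walls are thin and follow prescribed trajectories. We also neglect self-interactions of $\varphi$ and cosmic expansion during the transition.

Our one additional assumption is that a converted point stays converted, so that walls disappear on contact. This is the natural description of inelastic collisions when $m$ is far below the mass scale of the transition sector. For example, the planar inelastic profile computed in [7] reduces to that of (2.1) at low invariant mass. Collisions that restore the false vacuum over long distances are not covered.

A classical source emits the energy $\frac12\int d^3k\,(2\pi)^{-3}|\widetilde J(\omega,\vec k)|^2$, with $\omega=\sqrt{k^2+m^2}$ [17]. The on-shell transform of (2.1) is
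$$\widetilde J=\frac{iJ_0}{\omega}\int d^3x\;e^{i\omega T(\vec x)-i\vec k\cdot\vec x}.$$
Averaging over a homogeneous and isotropic ensemble gives the final energy density
$$\rho=\frac{J_0^2}{2}\int\frac{d^3k}{(2\pi)^3}\frac1{\omega^2}\int d^3x\;e^{-i\vec k\cdot\vec x}\,\langle\cos\omega\Delta\rangle,\qquad \Delta=T(\vec x)-T(0).\tag{2.3}$$
We have used the symmetry of the distribution of $\Delta$ under $\Delta\to-\Delta$.

At large separation $\langle\cos\omega\Delta\rangle$ tends to $|\langle e^{i\omega T}\rangle|^2$. This constant gives a homogeneous condensate, with energy density
$$\rho_0=\rho_*\,|\langle e^{imT}\rangle|^2,\qquad \rho_*\equiv\frac{J_0^2}{2m^2}.\tag{2.4}$$
We write $\rho=\rho_0+\rho_c$, where $\rho_c$ is the energy density in the continuum $k\neq0$. The corresponding number density is $n_c$.

### 2.2 Exact spectrum for Poisson nucleation

Let the points $(t_i,\vec x_i)$ be Poisson distributed with rate $\Gamma(t)$ per unit volume. Points that fall inside an existing bubble do not affect (2.2). The false-vacuum fraction is $e^{-I(t)}$, where
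$$I(t)=\frac{4\pi v^3}{3}\int_{-\infty}^tdt'\,\Gamma(t')(t-t')^3,$$
and the number density of real bubbles is $n_b=\int dt\,\Gamma e^{-I}$.

We assume that $\Gamma$ is smooth. We also assume that it and its derivatives fall faster than any power as $t\to-\infty$, and are bounded by powers of $I$ as $t\to+\infty$. Exponential and Gaussian rates qualify. In error estimates, $I$ is a fixed function of $\beta t$.

Consider the events $(\bar t+t/2,\vec x)$ and $(\bar t-t/2,0)$, and set $s=|\vec x|/v$. Equation (2.2) implies $|\Delta|\le s$, so we need only $|t|\le s$. Both events lie in the false vacuum if no nucleation occurred in the union of their past cones of speed $v$.

At time $\bar t-s/2-y$, with $y>0$, these cones intersect in a lens of volume
$$v^3\Big[\frac{4\pi}3y^3+\pi y^2\,\frac{s^2-t^2}{s}\Big].$$
Integrating against $\Gamma$ gives the joint survival probability $e^{-I_2}$ [13, 14], which we write as
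$$I_2=I(\bar t+\tfrac t2)+I(\bar t-\tfrac t2)-I(\bar t-\tfrac s2)-\frac{s^2-t^2}{4s}\,\dot I(\bar t-\tfrac s2).\tag{2.5}$$

The difference $e^{-I(\bar t+t/2)}-e^{-I_2}$ is the probability that $T(0)+t/2\le\bar t<T(\vec x)-t/2$. Its integral over $\bar t$ is therefore $\langle(\Delta-t)_+\rangle$, where $(\cdot)_+$ is the positive part. Two $t$ derivatives give the probability density of $\Delta$:
$$f(t,s)=\Theta(s-|t|)\,\partial_t^2V,\qquad V(t,s)=\int d\bar t\,\big[e^{-I(\bar t)}-e^{-I_2}\big].\tag{2.6}$$

Near the endpoint, expanding (2.5) at fixed $\bar t+t/2$ gives
$$\langle(\Delta-t)_+\rangle=\frac{K(s)}{8s}(s-t)^2+O\big((s-t)^3\big),\qquad K(s)=\int dt'\,e^{-I(t'+s)}\big[2\dot I(t')+s\ddot I(t')\big].\tag{2.7}$$
There is no linear term, so $\Delta=\pm s$ has zero probability. The density at the endpoints is $K(s)/4s$.

Let $f_\infty(t)$ be the limit of $f$ as $s\to\infty$. Equation (2.3) now gives the exact spectrum,
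$$\frac{d\rho_c}{dk}=\frac{J_0^2v^3k^2}{4\pi^2\omega^2}\,S(\omega,vk),\qquad S(\omega,\kappa)=\frac{4\pi}{\kappa}\int_0^\infty ds\,s\sin\kappa s\int_{-\infty}^\infty dt\,(f-f_\infty)\cos\omega t.\tag{2.8}$$

For exponential nucleation we choose the origin of time so that $I=e^{\beta t}$. Then $I_2$ is proportional to $I(\bar t)$, and (2.6) is a Frullani integral:
$$V=\frac1\beta\ln\Big[2\cosh\frac{\beta t}2-\Big(1+\beta\,\frac{s^2-t^2}{4s}\Big)e^{-\beta s/2}\Big].\tag{2.9}$$
In this case
$$K=(2+\beta s)e^{-\beta s},\qquad n_b=\frac{\beta^3}{8\pi v^3},\qquad \rho_0=\rho_*\,\frac{\pi m/\beta}{\sinh(\pi m/\beta)}.\tag{2.10}$$
The last expression follows because $e^{\beta T}$ is exponentially distributed with unit mean.

### 2.3 An energy sum rule for luminal and runaway walls

Causality constrains the total energy. Let $r=|\vec x|$, and let $\mathcal J_0$ denote the Bessel function of order zero. The retarded Green's function is
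$$G(t,r)=\frac1{4\pi t}\,\partial_t\Big[\Theta(t-r)\,\mathcal J_0\big(m\sqrt{t^2-r^2}\big)\Big].$$
Define the step response $g(t,r)=\int_{-\infty}^tG\,dt'$. One integration by parts and $|\mathcal J_0|\le1$ give
$$|g(t,r)|\le\frac{\Theta(t-r)}{4\pi}\Big[\frac1t+\int_r^t\frac{dt'}{t'^2}\Big]=\frac{\Theta(t-r)}{4\pi r}.\tag{2.11}$$

For $t>0$ the spatial transform of $G$ is $\sin(\omega t)/\omega$. It follows that
$$\int\frac{d^3k}{(2\pi)^3}\,e^{-i\vec k\cdot\vec x}\,\frac{\cos\omega t}{\omega^2}=\frac{e^{-mr}}{4\pi r}-g(|t|,r).$$
We use this to perform the momentum integral in (2.3) first. To justify the exchange, insert $e^{-\epsilon k^2}$ and let $\epsilon\to0$, using positivity of the spectrum on one side and (2.11) on the other. The result is
$$\rho=\rho_*-J_0\langle\varphi_{\rm wall}\rangle,\qquad \varphi_{\rm wall}=J_0\int d^3x\;g\big(T(0)-T(\vec x),r\big).\tag{2.12}$$
Here $\varphi_{\rm wall}$ is the field at the origin at the moment the wall arrives.

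For $v=1$ we have $|\Delta|<r$ with probability one, so $\varphi_{\rm wall}$ vanishes. Hence
$$\boxed{\ \rho=\frac{J_0^2}{2m^2}\qquad(v=1)\ }\tag{2.13}$$
for every mass and nucleation history. No signal precedes a luminal wall. Each point therefore finds the minimum of its potential displaced by $J_0/m^2$ while the field is still zero. The history determines only how this energy is distributed in momentum.

Equation (2.12) did not assume constant wall speed, so it also applies to runaway bubbles of radius $\sqrt{R_0^2+(t-t_i)^2}$. For exponential nucleation, appendix C proves
$$\Big|\frac{\rho}{\rho_*}-1\Big|\le\frac12\,m^2R_0^2\,e^{\beta R_0}.\tag{2.14}$$
When $mR_0\ll1$ and $\beta R_0\ll1$, this fixes the runaway yield without a regulator.

### 2.4 Collision-dominated production at terminal velocity

For fixed $v<1$ and $m\gg\beta$, the spectrum is controlled by the short-distance behaviour of $V$. Define
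$$M_j=\int dt\;\dot I^{\,j}e^{-I},$$
which equals $(j-1)!\,\beta^{j-1}$ for exponential nucleation. With $u=t/s$ and $w=1-u^2$, appendix A gives
$$V=\frac{2-w}4\,s-\frac{M_2w^2}{32}\,s^2-\frac{M_3w^3}{384}\,s^3+\Big(\frac{\pi v^3n_bw^2}{24}-\frac{M_4w^4}{6144}\Big)s^4+O(s^5).\tag{2.15}$$
The first term describes flat walls and does not radiate. Transforming the next two gives
$$\frac{d\rho_c}{dk}=\frac{J_0^2v^3k^2}{2\pi\omega^6}\Big[M_2\,Q(z)+\frac{15\pi M_3}{4\omega}+O\Big(\frac{\beta^3}{\omega^2}\Big)\Big],\tag{2.16}$$
where
$$z=\frac{vk}{\omega},\qquad Q(z)=\frac{3\,{\rm artanh}\,z}{z}+\frac3{1-z^2}+\frac2{(1-z^2)^2}.$$
Appendix B shows that the remainder is uniform on any interval $z\le z_0<1$. Since $z\le v$, we may integrate over all momenta:
$$\boxed{\ \rho_c=\frac{J_0^2v^3}{4m^2}\Big[\frac{\gamma M_2}{m}+\frac{M_3}{m^2}+O\Big(\frac{\beta^3}{m^3}\Big)\Big].\ }\tag{2.17}$$
The number density is
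$$n_c=\frac{J_0^2M_2}{m^4}\,\mathcal N(v)\Big[1+O\Big(\frac\beta m\Big)\Big],\qquad \mathcal N(v)=\frac{(3+2v^2+3v^4)\,{\rm artanh}\,v-3v(1+v^2)}{8\pi v^2}.\tag{2.18}$$
Both error terms are uniform for bounded $\gamma$. For slow walls $\mathcal N\simeq8v^3/15\pi$, while for fast walls $\mathcal N\simeq(\ln2\gamma-\frac34)/\pi$.

We can now compare with (1.1). For exponential nucleation $n_bE_1=v^3\gamma^3\beta^3J_0^2/16m^5$, so
$$\frac{\rho_c}{n_bE_1}\simeq4\Big(\frac{m}{\gamma\beta}\Big)^2.\tag{2.19}$$
The single-bubble spectrum appears two orders later in the expansion. The $n_b$ term of (2.15) contributes
$$\frac{d\rho_c}{dk}\supset\frac{32\,n_bv^6J_0^2\,k^2}{(m^2+k^2/\gamma^2)^4}.\tag{2.20}$$
This has the single-bubble shape found in [1] and integrates to $2n_bE_1$.

### 2.5 Physics of the enhancement

The leading term of (2.17) has a local interpretation, which also checks its coefficient. Consider two flat walls with normals $(\cos\alpha,\pm\sin\alpha,0)$, so that
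$$T=\frac{x\cos\alpha-|y|\sin\alpha}{v}.$$
Their line of intersection moves along the $x$ axis with speed $v/\cos\alpha$. It is superluminal when $\cos\alpha<v$, which happens in some collisions however slow the walls are. Spacelike collision surfaces are familiar from [18], and superluminal source patterns are known to emit Cherenkov radiation in vacuum [19].

Up to a phase, the amplitude is
$$\widetilde J=(2\pi)^2\,\delta(k_z)\,\delta\Big(k_x-\frac{\omega\cos\alpha}{v}\Big)\,\frac{2J_0v\sin\alpha}{\omega^2-v^2k^2}.$$
It has on-shell support only if $D=1-\cos^2\alpha/v^2$ is positive. On that support,
$$\omega^2=\frac{m^2+k_y^2}{D},\qquad \omega^2-v^2k^2=\frac{k_y^2+\gamma^2m^2\sin^2\alpha}{\gamma^2D},$$
and the $k_x$ integral supplies a Jacobian $1/D$. Each unit area of the plane $y=0$ absorbs wall area $2\sin\alpha$. The energy radiated per unit of wall area destroyed is thus
$$\varepsilon(\alpha)=\frac1{2\sin\alpha}\,\frac{J_0^2}{4\pi D}\int dk_y\,\frac{4v^2\gamma^4D^2\sin^2\alpha}{(k_y^2+\gamma^2m^2\sin^2\alpha)^2}=\frac{\gamma J_0^2}{4m^3}\,\frac{v^2-\cos^2\alpha}{\sin^2\alpha}.\tag{2.21}$$

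Wall normals are isotropic, and the rate at which one wall overruns another is proportional to $1-\cos2\alpha$. The normalized distribution of collision angles is therefore $4\cos\alpha\sin^2\alpha\,d\cos\alpha$. Averaging (2.21) gives $\gamma v^4J_0^2/4m^3$.

The wall area per unit volume is $\dot Ie^{-I}/v$, and it is destroyed at the rate $\dot I$. The total area destroyed per unit volume is then $M_2/v$. Multiplying, we find $\gamma v^3M_2J_0^2/4m^3$, in agreement with (2.17).

This explains the ratio (2.19). A wall carries a Yukawa cloud of the field $\varphi$. An isolated bubble stops radiating at $R\sim\gamma/m$ [1], but the energy in its cloud keeps growing with the wall area. Collisions release a finite fraction of that energy.

### 2.6 Relativistic walls and the general scaling law

The expansion (2.16) fails as $z\to1$, where the formation time $1/(\omega-vk)$ can exceed $1/\beta$. In this region the spectrum is controlled by the endpoint density (2.7). Define
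$$B=\omega-vk,\qquad \widehat K(B)=\int_0^\infty ds\,K(s)\cos Bs.$$
Appendix B shows that, for $m\ge\beta$,
$$\frac{d\rho_c}{dk}=\frac{J_0^2v^3k^2}{4\pi\omega^4}\Big[\widehat K(B)+O\Big(\frac{\beta}{\omega(\beta+B)}\Big)\Big],\tag{2.22}$$
$$\rho_c=\rho_*v^3\Big[F+O\Big(\frac\beta m\Big)\Big],\qquad F=-\frac12\int_0^\infty ds\,K'(s)\,\mathcal J_0\Big(\frac{ms}{\gamma}\Big).\tag{2.23}$$
These estimates are uniform in $k$ and in $0<v\le1$.

Differentiating (2.7) and integrating by parts gives
$$-K'(s)=\int dt\,e^{-I(t+s)}\big[\ddot I(t)+s\,I^{(3)}(t)\big]\ge0.$$
Since $K(0)=2$, the function $-K'/2$ is a probability density. Hence $F\le1$, and no nucleation history yields more than $\rho_*$ at leading order in $\beta/m$.

For exponential nucleation both transforms are elementary:
$$\widehat K=\frac{\beta(3\beta^2+B^2)}{(\beta^2+B^2)^2},\qquad F=\frac{2+\xi^2}{2(1+\xi^2)^{3/2}},\qquad \xi=\frac m{\gamma\beta}.\tag{2.24}$$
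Because $F\ge1/[2(1+\xi)]$, the relative error in (2.23) is $O(\beta/m+1/\gamma)$. For bounded $\gamma$ we can do better. There $F=1/2\xi+O(\xi^{-3})$, so (2.17) shows that the relative error is $O(\beta/m)$. The two estimates together give
$$\boxed{\ \rho_c=\frac{J_0^2}{2m^2}\,v^3\,\frac{2+\xi^2}{2(1+\xi^2)^{3/2}}\,\big[1+o(1)\big]\ }\tag{2.25}$$
as $m/\beta\to\infty$, uniformly in $0<v\le1$.

For $1\ll\gamma\ll m/\beta$, the spectrum $d\rho_c/dk$ is flat between $m$ and $\gamma m$. For $v=1$ and $m\gg\beta$, it peaks at $k\simeq m^2/(2\sqrt3\,\beta)$.

To obtain the number density at $v=1$, split the momentum integral at $k_c=Lm$. Use (2.16) below $k_c$ and (2.22) above it, taking $m/\beta\to\infty$ and then $L\to\infty$. In units of $J_0^2\beta/\pi m^4$, the two pieces are $\ln2L-\frac14$ and $\ln(m/2L\beta)+1$. Their sum is
$$n_c=\frac{J_0^2\beta}{\pi m^4}\Big[\ln\frac m\beta+\frac34+o(1)\Big]\qquad(v=1).\tag{2.26}$$
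Table 1 collects the results.

| Regime | Quantity | Single-bubble treatment [1] | Full transition |
|---|---|---|---|
| Fixed $v<1$ | Energy density | $v^3\gamma^3\beta^3/16m^5$ | $v^3\gamma\beta/4m^3$ |
| Fixed $v<1$ | Number density | $\sim v^3\gamma^2\beta^3/m^6$ | $\mathcal N(v)\,\beta/m^4$ |
| Luminal | Energy density | $\sim1/m^2$ | $1/2m^2$ |
| Luminal | Number density | $\sim\beta/m^4$ | $[\ln(m/\beta)+\frac34]\,\beta/\pi m^4$ |

**Table 1.** Leading yields in units of $J_0^2$, for exponential nucleation and large $m/\beta$. The first single-bubble entry uses $n_b=\beta^3/8\pi v^3$.

## 3 Axion-like particles from a confining transition

The model of [1] couples an axion-like particle with decay constant $f_a$ to a hidden Yang-Mills theory that confines at a temperature $\Lambda$. A separate shift-symmetry-breaking potential, of scale $\mu>\Lambda$, leaves an order-one effective $\theta$-angle. Up to order-one factors, which we set to one,
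$$J_0=\frac{\Lambda^4}{f_a},\qquad m=\frac{\mu^2}{f_a},\qquad \rho_*=\frac{\Lambda^8}{2\mu^4}.\tag{3.1}$$
Self-interactions and the mass jump across the wall are suppressed by $(\Lambda/\mu)^4$. We assume exponential nucleation, radiation domination, a common temperature for the two sectors, and entropy conservation after the transition.

### 3.1 Dark matter

Once the axions are non-relativistic, their abundance is set by $mn_c$. We use (2.18), the entropy density $2\pi^2g_*\Lambda^3/45$, and $H=1.66\sqrt{g_*}\,\Lambda^2/M_{\rm Pl}$. The observed ratio of dark matter density to entropy density is $0.44$ eV. For stable axions and $m\gg\gamma\beta$,
$$\frac{\Omega_a}{\Omega_{\rm DM}}\simeq2.8\times10^3\;\mathcal N(v)\Big(\frac\beta m\Big)^3\frac{\Lambda}{\rm GeV}\Big(\frac{10^{16}\,{\rm GeV}}{f_a}\Big)^2\Big(\frac{10^4}{\beta/H}\Big)^2\Big(\frac{100}{g_*}\Big)^2.\tag{3.2}$$
At fixed $J_0$ the abundance falls as $m^{-3}$, whereas the single-bubble estimate falls as $m^{-5}$. The overproduction boundary therefore moves to larger masses.

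As an example, take $\Lambda=1$ TeV, $f_a=10^{16}$ GeV, $\beta/H=10^4$, $g_*=100$ and $v=1/2$. Then $\mathcal N\simeq0.024$, and the observed abundance is reached at $m\simeq41\beta\simeq0.55$ keV. At this point the radiated energy is about $5\times10^3$ times the single-bubble sum.

### 3.2 Dark radiation

If the axions are still relativistic at nucleosynthesis, (2.25) gives
$$\Delta N_{\rm eff}=\frac{120}{7\pi^2}\Big(\frac{10.75}{g_*}\Big)^{4/3}\frac{\rho_c}{\Lambda^4}\simeq0.044\,\Big(\frac{100}{g_*}\Big)^{4/3}\Big(\frac\Lambda\mu\Big)^4v^3F.\tag{3.3}$$
Since $v^3F\le1$, there is a ceiling independent of the wall speed and of the duration of the transition. With the normalization (3.1) and $g_*\simeq100$, it lies below the limit $\Delta N_{\rm eff}\simeq0.2$ adopted in [1] throughout the range $\mu>\Lambda$. An order-one change in $J_0$ rescales the ceiling quadratically.

## 4 Conclusions

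For a linear source that takes one value in each phase, particle production in a FOPT is determined by the distribution of the difference between two conversion times. Poisson nucleation gives this distribution explicitly, and with it the spectrum of the entire bubble network.

At terminal velocity the yield is dominated by Cherenkov emission from wall intersections. It exceeds the expansion-only energy by $4(m/\gamma\beta)^2$. As $\gamma$ passes $m/\beta$, the energy density saturates at $J_0^2/2m^2$, a value that is exact for luminal walls.

These results assume prescribed thin walls that disappear on contact. They do not include false-vacuum trapping after collisions, or the slowing of walls by latent-heat release, which may matter in confining transitions. The sum rule (2.12) holds for general wall trajectories and offers a starting point for the latter problem.

## A Short-distance expansion and momentum integrals

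**Expansion of $V$.** At fixed $u$, equation (2.5) gives $I_2=I+\sum_{j\ge1}a_js^jI^{(j)}$, with all functions evaluated at $\bar t$ and
$$a_1=\frac{2-w}4,\qquad a_2=\frac{1-w}8,\qquad a_3=\frac{2-3w}{96},\qquad a_4=\frac{1-2w+2w^2}{384}.$$
Write $[Y]=\int dt\,e^{-I}Y$ and $X=8\pi v^3n_b$. Integration by parts and $I^{(4)}=8\pi v^3\Gamma$ give
$$[\dot I]=1,\qquad[\ddot I]=M_2,\qquad[I^{(3)}]=[\dot I\ddot I]=\tfrac12M_3,$$
$$[I^{(4)}]=[\dot II^{(3)}]=X,\qquad[\dot I^2\ddot I]=\tfrac13M_4,\qquad[\ddot I^2]=\tfrac13M_4-X.$$
Now expand the exponential in (2.6). The coefficient of $s$ is $a_1$. The coefficients of $s^2$, $s^3$ and $s^4$ are
$$M_2\Big(a_2-\frac{a_1^2}2\Big),\qquad\frac{M_3}2\Big(a_3-a_1a_2+\frac{a_1^3}3\Big),\qquad X\Big(a_4-a_1a_3+\frac{a_2^2}2\Big)-\frac{M_4}{24}\big(a_1^2-2a_2\big)^2.$$
Substituting the $a_j$ gives (2.15).

**Fourier transforms.** Set $\Psi(s,u)=sf(su,s)=s^{-1}\partial_u^2V$, with Taylor coefficients $\Psi_j(u)$ in $s$. From (2.15),
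$$\Psi_0=\frac12,\qquad\Psi_1=\frac{M_2}8(1-3u^2),\qquad\Psi_2=\frac{M_3}{64}(1-6u^2+5u^4).$$
The $n_b$ part of $\Psi_3$ is $\pi v^3n_b(3u^2-1)/6$. With a convergence factor $e^{-\epsilon s}$, the term $s^j\Psi_j$ contributes
$$S_j=\frac{4\pi}\kappa\int_{-1}^1du\,\Psi_j\int_0^\infty ds\,s^{j+1}\sin\big[s(\kappa+\omega u)\big]=\frac{4\pi}{z\,\omega^{j+3}}\,{\rm Im}\Big[(-i)^jh_j^{(j+1)}(z)\Big],$$
where $z=\kappa/\omega$ and
$$h_j(z)=\int_{-1}^1\frac{\Psi_j(u)\,du}{u+z+i0}=\Psi_j(z)\,(2\,{\rm artanh}\,z-i\pi)+P_j(z).$$
Here $P_j$ is a real polynomial of lower degree than $\Psi_j$. Differentiating,
$$S_0=0,\qquad S_1=\frac{2\pi M_2Q(z)}{\omega^4},\qquad S_2=\frac{15\pi^2M_3}{2\omega^5},\qquad S_3\big|_{n_b}=\frac{128\pi^2v^3n_b}{\omega^6(1-z^2)^4}.$$
These give (2.16) and (2.20).

**Momentum integrals.** With $x=k/\omega$ we have $k^2dk/\omega^6=m^{-3}x^2\sqrt{1-x^2}\,dx$. Each further power of $1/\omega$ supplies $\sqrt{1-x^2}/m$. Put $c=1/\gamma$ and $\ell={\rm artanh}\,v$. The three terms of $Q$ give, in order,
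$$\int_0^1dx\,x^2\sqrt{1-x^2}\,Q(vx)=\frac{\pi}{4(1+c)^2}\Big[(1+2c)+3+\frac2c\Big]=\frac{\pi\gamma}2,$$
$$\int_0^1dx\,x^2(1-x^2)\,Q(vx)=\frac{3c^4\ell+v(5v^2-3)}{4v^5}+\frac{v(3-2v^2)-3c^2\ell}{v^5}+\frac{(3-v^2)\ell-3v}{v^5}=\frac{2\pi\mathcal N}{v^3}.$$
Together with $\int_0^1x^2(1-x^2)\,dx=2/15$, these give (2.17) and (2.18).

## B Error estimates

Set $\beta=1$ and take $\omega\ge m\ge1$. The constants $C$ below do not depend on $m$, $k$ or $v$.

**Large separations.** The function $V$ is smooth in $(s,u)$ for $s\ge0$ and $|u|\le1$, and it vanishes at $s=0$. Hence $\Psi$ is also smooth there.

For $|t|<s$, let $I_\pm=I(\bar t\pm t/2)$ and $I_\cap=I_++I_--I_2$. Then $0\le I_\cap\le\min I_\pm$, and
$$f-f_\infty=\partial_t^2\int d\bar t\;e^{-I_+-I_-}\big(1-e^{I_\cap}\big).$$
For $\bar t<s/4$, the overlap $I_\cap$ and its derivatives fall faster than any power of $s$. For $\bar t>s/4$, the factor $e^{-I_2}\le e^{-I(\bar t+|t|/2)}$ does so. Thus $f-f_\infty$ and its derivatives decrease rapidly with $s$. The function $f_\infty$ is smooth and decreases rapidly with $|t|$.

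Choose a smooth function $\chi$ equal to $0$ below $1$ and to $1$ above $2$, and put $h=\chi(s-t)\chi(s+t)$. Then $hf-f_\infty$ is a Schwartz function of $(t,\vec y)$, where $s=|\vec y|$. Its transform falls faster than any power of $\omega$. Up to this error,
$$S=\int d^3y\int_{-1}^1du\;\Psi(s,u)\,e^{i(\omega su-\vec\kappa\cdot\vec y)},\tag{B.1}$$
where $\Psi$ now stands for $(1-h)\Psi$. This function decreases rapidly in $s$, together with its derivatives. It is unchanged for $s\le1$ and at $u=\pm1$.

**The region $z\le z_0<1$.** Consider an integrand $s^j\psi(s,u)$ in (B.1), with all derivatives $(s\partial_s)^p\partial_u^q\psi$ bounded. Divide it smoothly into shells $s\sim\sigma$, where $\sigma$ runs over the integer powers of $2$.

Choose $z_0<z_1<z_2<1$, and split each shell smoothly into parts supported in $|u|>z_1$ and $|u|<z_2$. In the first part the $s$ derivative of the phase has magnitude at least $(z_1-z_0)\omega$, so we integrate by parts in $s$. In the second part the $u$ derivative is $\omega s$, so we integrate by parts in $u$. No boundary terms arise.

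Each shell is therefore $O\big(\sigma^{j+3}(1+\omega\sigma)^{-N}\big)$ for any $N$, and the sum over shells is $O(\omega^{-j-3})$. The bound is uniform when a factor $e^{-\epsilon s}$ is included. Applying it to the Taylor remainder of $\Psi$ justifies the term-by-term transform in appendix A and gives the remainder in (2.16).

**The region $z\ge1/2$.** Introduce $a=(s+t)/2$, $b=(s-t)/2$, $A=\omega+\kappa$ and $B=\omega-\kappa$. Equation (B.1) becomes
$$S=\frac{8\pi}\kappa\,{\rm Im}\int_0^\infty da\int_0^\infty db\;\Psi\,e^{i(Aa-Bb)}.$$
By (2.7), $\Psi=K(b)/4$ at $a=0$. One integration by parts in $a$ gives
$$S=\frac{2\pi\widehat K(B)}{\kappa A}+\frac{8\pi}{\kappa A}\,{\rm Re}\iint da\,db\;\Xi\,e^{i(Aa-Bb)},\qquad \Xi=\partial_a\Psi.\tag{B.2}$$
Since $\Psi(0,u)$ is constant, $|\partial_a^p\partial_b^q\Xi|\le Cs^{-p-q}(1+s)^{-2}$.

Divide the last integral into shells $s\sim\sigma$ as before, omitting for now their common factor $(1+\sigma)^{-2}$. Each shell is bounded by $C(\sigma/A)(1+B\sigma)^{-2}$, for the following reasons.

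- If $A\sigma\le1$, the bound follows from the shell area $C\sigma^2$ and $B\le A$.
- If $A\sigma>1$, integrate by parts twice in $a$. The boundary terms at $a=0$ are transforms of smooth functions supported at $b\sim\sigma$, and so obey the bound. The remaining integral is at most $CA^{-2}(1+B\sigma)^{-1}$, using one integration by parts in $b$ when $B\sigma>1$. This also obeys the bound, because $1+B\sigma\le2A\sigma$.

Restoring the factor $(1+\sigma)^{-2}$ and summing over shells bounds the integral in (B.2) by $C/[A(1+B)]$.

Two integrations by parts give $|\widehat K|\le C(1+B)^{-2}$. In addition, $2/\kappa A=\omega^{-2}[1+O(B/\omega)]$. Hence
$$S=\frac{\pi\widehat K(B)}{\omega^2}+O\Big(\frac1{\omega^3(1+B)}\Big).$$
This also holds for $z\le1/2$, where $S$ and $\widehat K/\omega^2$ are both $O(\omega^{-4})$. Equation (2.22) follows.

**Total energy.** We have $B\ge\omega-k\ge m^2/2\omega$. The error in (2.22) therefore contributes at most
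$$\frac{CJ_0^2v^3}{m^2}\int_0^\infty\frac{k^2dk}{\omega^4}=O\Big(\frac{J_0^2v^3}{m^3}\Big).$$
In the main term put $k=m\sinh\theta$ and $v=\tanh\eta$, taking $v=1$ as a limit. Then $B=(m/\gamma)\cosh(\theta-\eta)$, and the main term is
$$\frac{J_0^2v^3}{4\pi m}\int_0^\infty d\theta\,\frac{\tanh^2\theta}{\cosh\theta}\,\widehat K(B).$$

We replace the weight by $2e^{-\theta}$ and extend the integral to the whole real line. For $\theta>0$, the weights differ by $O(e^{-3\theta})$ and $B\ge me^{-\theta}$. For $\theta<0$, we have $B\ge me^{|\theta|}/2$. Since $|\widehat K|\le C/B^2$, both changes cost $O(J_0^2v^3/m^3)$.

The substitution $p=(m/\gamma)\sinh(\theta-\eta)$ now gives $2\rho_*v^3F/(1+v)$, where
$$F=\frac1\pi\int_0^\infty dp\;\widehat K\Big(\sqrt{p^2+m^2/\gamma^2}\Big).$$
This expression shows that $|F|\le C\gamma/m$. The factor $2/(1+v)=1+O(\gamma^{-2})$ can therefore be dropped within the same error. Finally, we use
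$$\widehat K(B)=-\int_0^\infty ds\,K'(s)\,\frac{\sin Bs}B,\qquad\int_0^\infty dp\,\frac{\sin\big(s\sqrt{p^2+q^2}\big)}{\sqrt{p^2+q^2}}=\frac\pi2\,\mathcal J_0(qs)$$
to obtain (2.23).

## C Bound for runaway walls

By (2.11), $|\varphi_{\rm wall}|$ is bounded by the field that the same source would produce for $m=0$. That field is in turn bounded by the sum of the massless fields of the individual bubbles. We take $J_0>0$ without loss of generality.

Consider one bubble nucleated at the origin, and an event on or outside its wall, so that $r^2\ge R_0^2+t^2$. Put $d=r-t$, which satisfies $2rd\ge R_0^2$. The massless field is
$$\varphi_1=\frac1{2r}\int_0^t dt'\int_{d+t'}^{r+t-t'}dr'\,r'J(t',r').$$
In the variables $x=r'-t'$ and $y=r'+t'$, the contributing region lies within $d<x<R_0$ and $0<y<R_0^2/x$. The field therefore vanishes unless $d<R_0$. In that case, using $r'\le y$,
$$\varphi_1\le\frac{J_0}{4r}\int_d^{R_0}dx\int_0^{R_0^2/x}y\,dy\le\frac{J_0R_0^4}{8rd}\le\frac{J_0R_0^2}4.$$

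It remains to count the contributing bubbles. Define
$$I_{\rm h}(t)=\frac{4\pi}3\int_0^\infty d\tau\,\Gamma(t-\tau)(R_0^2+\tau^2)^{3/2},\qquad I_{\rm c}(t)=\frac{4\pi}3\int_0^\infty d\tau\,\Gamma(t-\tau)(R_0+\tau)^3.$$
Suppose a point is converted at time $T$. One contributing bubble is the one that converts it. The others are Poisson distributed with mean $I_{\rm c}(T)-I_{\rm h}(T)$.

For exponential nucleation, shifting $\tau$ by $R_0$ gives $I_{\rm c}\le e^{\beta R_0}I_{\rm h}$. The survival probability is $e^{-I_{\rm h}}$, so $\langle I_{\rm h}(T)\rangle=1$. The mean number of contributing bubbles is thus at most $e^{\beta R_0}$, and
$$|\langle\varphi_{\rm wall}\rangle|\le\tfrac14J_0R_0^2\,e^{\beta R_0}.$$
Inserting this in (2.12) gives (2.14).
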